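# (2,3)-generators with prescribed product for the finite unitary and orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\Omega^\pm_{2m}(q)$ is $(2,3)$-generated for all $m\ge5$ and all $q$. This completes the classification of the $(2,3)$-generated finite simple groups. For these groups other than $\Omega_{10}^+(2)$, and for $\mathrm{SU}_n(q)$ with $n\ge13$, the product of the two generators can be any prescribed element of Singer type.

## 1. Introduction

A group is *$(2,3)$-generated* if it is generated by an involution and an element of order 3. We write $\mathrm{SU}_n(q)$ for the group denoted $\mathrm{SU}_n(q^2)$ in [PT1].

**Known results.** The $(2,3)$-generated alternating, sporadic and exceptional simple groups were determined in [Mi], [Wo] and [LM]. Liebeck and Shalev [LS] proved that the simple classical groups are $(2,3)$-generated, apart from $\mathrm{PSp}_4(2^a)$, $\mathrm{PSp}_4(3^a)$ and an undetermined finite list. Determining that list is Problem 18.98 of the Kourovka Notebook.

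Pellegrini and Tamburini Bellani [PT1] proved that $\mathrm{SU}_n(q)$, $n\ge3$, is $(2,3)$-generated with six exceptions, all having $n\le5$. Also settled are the linear groups [P2], the symplectic groups [PT2], and the orthogonal groups of dimensions 7 and 8 [P1, PT3], where the two exceptions are due to Vsemirnov.

The latest result I know is [PT4]. For $q$ odd it covers $\Omega_{2j+1}(q)$ for $j\ge4$, $\Omega^+_{4j}(q)$ for $j\ge3$, and $\Omega^\pm_{4j+2}(q)$ for $j\ge4$ and $q\equiv\pm1 \pmod 4$. Earlier work of Tamburini, Wilson, Gavioli and Sanchini covers $\mathrm P\Omega^+_{2m}(q)$ for $m\ge41$, and $\mathrm P\Omega^-_{2m}(q)$ for $m\ge44$ and $q$ odd (see [PT1, §1]). The remaining groups $\mathrm P\Omega^\pm_{2m}(q)$, $m\geq 5$, were left open.

**New results.** Let $V$ be the natural module of $G$. Say that $z\in G$ has *Singer type* if $V=V_1\perp V_2$ and $z$ acts irreducibly on each nonzero $V_i$, with the following orders.

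| $G$ | $\dim V_2$ | order on $V_1$ | order on $V_2$ |
|---|---|---|---|
| $\mathrm{SU}_n(q)$, $n$ odd | 0 | $(q^n+1)/(q+1)$ | |
| $\mathrm{SU}_n(q)$, $n$ even | 1 | $q^{n-1}+1$ | $q+1$ |
| $\Omega^-_{2m}(q)$ | 0 | $(q^m+1)/\gcd(2,q-1)$ | |
| $\Omega^+_{2m}(q)$ | 2 | $q^{m-1}+1$ | $q+1$ |

Such elements exist by the theory of Singer cycles [Hu]. In the last row, for $q$ odd, both components have nonsquare spinor norm, so their sum lies in $G$.

**Theorem A.** *Let $q$ be any prime power, and let $G$ be $\mathrm{SU}_n(q)$ with $n\ge13$, or $\Omega^\pm_n(q)$ with $n=2m\ge10$. Let $z\in G$ be any element of Singer type; if $G=\Omega_{10}^+(2)$, let $z$ instead have order 31. Then there are $x,y\in G$ of orders 2 and 3 with $xy=z$ and $\langle x,y\rangle=G$.*

For $n\ge13$ this strengthens the theorem of [PT1] by prescribing $xy$. It also settles all the open orthogonal cases. Together with the results cited above, it gives the following.

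**Corollary B.** *A nonabelian finite simple group is $(2,3)$-generated if and only if it is not isomorphic to one of:*

- $\mathrm{PSp}_4(2^a)$, $\mathrm{PSp}_4(3^a)$, ${}^2B_2(2^{2a+1})$;
- $A_6$, $A_7$, $A_8$, $M_{11}$, $M_{22}$, $M_{23}$, $\mathrm{McL}$;
- $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_3(5)$, $\mathrm{PSU}_4(3)$, $\mathrm{PSU}_5(2)$, $\mathrm P\Omega_8^+(2)$, $\mathrm P\Omega_8^+(3)$.

**Method.** We reduce $z$ to an isometry $z_0$ in dimension $n-6$ or $n-12$, and lift factorizations $z_0=x_0y_0$ to $z$ (§3). The characteristic polynomial of $z_0$ can be chosen almost freely (§4). So it suffices to find one suitable pair $x_0,y_0$, which may be highly reducible (§5). No computer calculation is needed.

Controlling the characteristic polynomial of $xy$ is a familiar strategy in small dimensions (see [P1]). The form in §4 is modelled on the invariant form of a hypergeometric group [BH].

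## 2. Conventions and quoted results

Let $p$ be the characteristic. We treat two cases together.

- *Orthogonal case:* $F=\mathbb F_q$, $\bar c=c$ and $k=3$. A *space* carries a quadratic form $Q$ with nondegenerate polar form $B$.
- *Unitary case:* $F=\mathbb F_{q^2}$, $\bar c=c^q$ and $k=6$. A *space* carries a nondegenerate Hermitian form $B$, linear in the second variable. Here "singular" means isotropic.

Two isometries are *equivalent* if an isometry between their spaces conjugates one to the other. A linear map is *cyclic* if its minimal and characteristic polynomials agree. We use these parts of Wall's classification [Wa].

**(W)** Unitary isometries with the same elementary divisors are equivalent. The same holds for orthogonal isometries with no eigenvalue $\pm1$. For $q$ odd, an orthogonal isometry with a single unipotent Jordan block is determined up to equivalence by the dimension and discriminant of its space.

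**Lemma 1.** *Let $G,z$ be as in Theorem A. A maximal subgroup of $G$ containing $z$ is reducible, or normalizes a field $K$ with $F\subsetneq K\subset\mathrm{End}_F(V)$.*

*Proof.* All maximal subgroups of $\Omega_{10}^+(2)$ are reducible [At]. Otherwise put $e=2n,\ 2n-2,\ n,\ n-2$ in the four rows of the table. A power of $z$ has order $\Phi_e^*(q)$, the largest divisor of $q^e-1$ coprime to all $q^i-1$ with $1\le i<e$.

Guralnick and Malle [GM, Lemmas 2.5, 2.6, 2.9, 2.10 and Tables 4, 5] list the maximal subgroups containing such an element. In our dimensions these are reducible or of extension field type, apart from the following.

| $G$ | further maximal subgroups | order of $z$ on $V_1$ |
|---|---|---|
| $\Omega_{10}^-(2)$ | $A_{12}$ | 33 |
| $\Omega_{12}^-(2)$ | $A_{13}$, $\mathrm{PSL}_2(13)$, $\mathrm{PSL}_3(3)$ | 65 |
| $\Omega_{14}^+(2)$ | $A_{16}$, $\mathrm{PSL}_2(13)$, $G_2(3).2$ | 65 |
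| $\Omega_{18}^-(2)$ | $A_{20}$ | 513 |
| $\Omega_{20}^+(2)$ | $\mathrm{PSL}_2(19)$, $J_1$ | 513 |

None of these subgroups has an element of the order shown. ∎

## 3. Lifting a factorization

Let $z$ be an isometry of an $n$-dimensional space $V$. Suppose that $w,zw,\dots,z^kw$ are linearly independent and that
$$W=\langle w,zw,\dots,z^{k-1}w\rangle\text{ is totally singular},\qquad B(w,z^kw)=1.\tag{1}$$

Put $S=W+zW$ and $W'=W\cap zW$. Then $W'$ is the radical of $S$. The space $V_0=S^\perp/W'$ has dimension $n-2k$, and in the orthogonal case it has the same type as $V$.

Since $W^\perp=S^\perp\oplus Fw$ and $(zW)^\perp=S^\perp\oplus Fz^kw$, we may identify
$$W^\perp/W=V_0=(zW)^\perp/zW .$$
Thus $z$ induces an isometry $z_0$ of $V_0$, which we call its *reduction*.

Fix $b\in F^*$. In the unitary case also fix $\alpha\in F\setminus\mathbb F_q$. Define a basis $e_1,\dots,e_{k+1}$ of $S$ as follows.

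- Orthogonal case: $e_3=w$, $e_1=ze_3$, $e_2=be_1-ze_1$, $e_4=ze_2$.
- Unitary case: $e_6=w$, $e_3=ze_6$, $e_1=ze_3$, $e_2=be_1-ze_1$, $e_4=ze_2$, $e_5=\alpha e_1-ze_4$, $e_7=ze_5$.

Then $W'=\langle e_1,\dots,e_{k-1}\rangle$ and $W=W'\oplus Fe_k$. The vectors $e_k,e_{k+1}$ are singular, and $B(e_k,e_{k+1})=\pm1$.

Define $y$ on $W$ as the permutation $(e_1\,e_2\,e_3)$, respectively $(e_1\,e_2\,e_3)(e_4\,e_5\,e_6)$. Define $x$ on $S$ by
$$e_1\mapsto e_1,\qquad e_2\mapsto be_1-e_2,\qquad e_3\leftrightarrow e_4,$$
and in the unitary case also by $e_5\mapsto\alpha e_1-e_5$ and $e_6\leftrightarrow e_7$. Then $x$ is an involutory isometry of $S$ stabilizing $W'$, and
$$z|_W=xy,\qquad (1+x)ye_1=be_1.\tag{2}$$

For the rest of this section we assume:

**(H)** $z_0=x_0y_0$ for isometries $x_0,y_0$ of $V_0$ with $x_0^2=y_0^3=1$, and $b$ is not an eigenvalue of $(1+x_0)y_0$.

**Lemma 2.**

(a) *If a linear map $\psi:W\to V_0$ satisfies $\psi y=y_0\psi$ on $W$ and $\psi x=x_0\psi$ on $W'$, then $\psi=0$.*

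(b) *In the unitary case, a $y$-invariant Hermitian form $\phi$ on $W$ whose restriction to $W'$ is $x$-invariant is zero.*

*Proof.* (a) By (2), $(1+x_0)y_0\psi(e_1)=b\psi(e_1)$, so $\psi(e_1)=0$. Applying $y$ gives $\psi(e_2)=\psi(e_3)=0$. In the unitary case, use $e_4=xe_3$ and apply $y$ again.

(b) Write $\phi_{ij}=\phi(e_i,e_j)$. By $y$-invariance, $\phi$ is determined by $\phi_{44}$, $\phi_{45}$ and
$$a_0=\phi_{11},\quad a_1=\phi_{12}=\phi_{23}=\phi_{31},\quad c_0=\phi_{14}=\phi_{25},\quad c_1=\phi_{15}=\phi_{34},\quad c_2=\phi_{24}=\phi_{35}.$$
Invariance under $x$ at the index pairs $(1,2),(2,2),(2,5),(3,4)$ gives
$$ba_0=2a_1,\qquad b\bar ba_0=\bar ba_1+b\bar a_1,\qquad \bar bc_1=\alpha(\bar ba_0-\bar a_1),\qquad c_1=\bar c_1 .$$
The first two equations give $a_1=b\kappa$ and $a_0=2\kappa$ with $\kappa\in\mathbb F_q$. The third gives $c_1=\alpha\kappa$, so the fourth forces $\kappa=0$. The pairs $(1,3),(2,3),(3,3),(3,5)$ now give, in turn, $c_0=0$, $c_2=0$, $\phi_{44}=0$ and $\phi_{45}=0$. ∎

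**Proposition 3.** *The maps $x,y$ extend to isometries of $V$ of orders 2 and 3 which induce $x_0,y_0$ on $V_0$ and satisfy $xy=z$. In the orthogonal case,*
$$\mathrm{rk}(x-1)=3+\mathrm{rk}(x_0-1),\qquad \mathrm{rk}(y-1)=4+\mathrm{rk}(y_0-1).\tag{3}$$

*Proof.* Write $V=\langle e_k,e_{k+1}\rangle\perp(W'\oplus W'')\perp V_0$ with $W''$ totally singular. Extend $x$ to an involutory isometry $x_1$ acting contragrediently on $W''$ and as $x_0$ on $V_0$. Extend $y$ to an isometry $y_1$ of order 3 acting contragrediently on $W''\oplus Fe_{k+1}$ and as $y_0$ on $V_0$.

Let $U$ be the group of isometries trivial on $W$ and on $W^\perp/W$. Let $U'\le U$ be the group of isometries trivial on $S$ and on $S^\perp/W'$. Then $y_1$ normalizes $U$ and $x_1$ normalizes $U'$. By (2) and (H), the element $\delta_1=x_1zy_1^{-1}$ lies in $U$.

We recall the structure of the unipotent radical $U$. The map $u\mapsto[u]=(u-1)|_{W^\perp}$ is a homomorphism onto $\mathrm{Hom}(V_0,W)$, and it maps $U'$ onto $\mathrm{Hom}(V_0,W')$. Its kernel $Z$ is central in $U$ and consists of the maps
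$$v\mapsto v+\sum_{i,j\le k}c_{ij}B(e_j,v)e_i,$$
where $(c_{ij})$ is alternating in the orthogonal case and skew-Hermitian in the unitary case. The subgroup $Z'=Z\cap U'$ is obtained by restricting to $i,j<k$. We write these abelian groups additively, with $x,y$ acting by conjugation by $x_1,y_1$.

*First correction.* We claim that
$$\mathrm{Hom}(V_0,W)=(y-1)\mathrm{Hom}(V_0,W)+(x-1)\mathrm{Hom}(V_0,W').\tag{4}$$
Every linear functional on the left side has the form $\eta\mapsto\mathrm{tr}(\psi\eta)$ with $\psi:W\to V_0$. If it kills the right side, then $\psi$ satisfies the hypotheses of Lemma 2(a), so $\psi=0$. This proves (4).

For $u'\in U'$ and $u\in U$, put $x_2=u'x_1u'^{-1}$ and $y_2=uy_1u^{-1}$. Then $\delta_2=x_2zy_2^{-1}=(x_2x_1)\delta_1(y_1y_2^{-1})$ lies in $U$, and
$$[\delta_2]=(1-x)[u']+[\delta_1]+(y-1)[u].$$
By (4) we can choose $u',u$ so that $\delta_2\in Z$.

*Second correction.* Let $Z^-$ be the group of elements of $Z'$ inverted by $x$. We claim that
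$$Z=(y-1)Z+Z^-.\tag{5}$$
In the orthogonal case, $Z=\Lambda^2W$ is spanned by the $y$-orbit of $e_1\wedge e_2$, and $Z^-=F(e_1\wedge e_2)$. So (5) holds.

In the unitary case, the pairing $\sum c_{ij}\phi(e_j,e_i)$ takes values in the $\mathbb F_q$-line of trace-zero elements of $F$. It identifies the $\mathbb F_q$-dual of $Z$ with the Hermitian forms on $W$, and likewise for $Z'$ and $W'$. Lemma 2(b) therefore gives $Z=(y-1)Z+(x-1)Z'$, which implies (5).

Since $Z$ is central in $U$, the elements $x_2,y_2$ act on $Z',Z$ respectively as $x_1,y_1$ do. For $\zeta\in Z^-$ and $\xi\in Z$, put $x=\zeta x_2$ and $y=\xi y_2\xi^{-1}$. Then $x^2=y^3=1$, and $xzy^{-1}$ is the element $\zeta+\delta_2+(y-1)\xi$ of $Z$. By (5) we can make it trivial, and then $z=xy$. As $x\in U'x_1$ and $y\in Uy_1$, the prescribed actions are unchanged.

*Ranks.* Free modules for a finite group algebra are projective and injective. Since $W$ is $\langle y\rangle$-free, $V\cong W\oplus W^*\oplus V_0$ as a $\langle y\rangle$-module. In the orthogonal case $W'$ is $\langle x\rangle$-free, because $b\ne0$. Hence $V\cong W'\oplus W'^*\oplus S/W'\oplus V_0$ as an $\langle x\rangle$-module. This gives (3). ∎

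## 4. Prescribing the reduction

**Lemma 4.** *Let $f,g\in F[t]$ be coprime and monic, of degrees $n$ and $d=n-2k$, with*
$$f(0)=-g(0)=\pm1,\qquad t^n\bar f(t^{-1})=f(0)f,\qquad t^d\bar g(t^{-1})=g(0)g .$$
*In the orthogonal case assume that $t+1$ divides $g$. Then $R=F[t]/(f)$ can be made a space in which multiplication by $t$ is an isometry, $w=1$ satisfies (1), and the reduction is cyclic with characteristic polynomial $g$.*

*Proof.* Let $*$ be the involution of $R$ extending $c\mapsto\bar c$ with $t^*=t^{-1}$. Let $\lambda(a)$ be the coefficient of $t^{n-1}$ in the representative of $a$ of degree less than $n$. Checking on $1,t,\dots,t^{n-1}$ gives
$$\overline{\lambda(a)}=-f(0)\,\lambda(t^{n-2}a^*).$$
Define
$$B(a,a')=\lambda(t^{k-1}g\,a^*a').$$
Since $g^*=g(0)t^{-d}g$, the preceding identity gives $\overline{B(a,a')}=B(a',a)$. The form is nondegenerate because $g$ is a unit and $\ker\lambda$ contains no nonzero ideal.

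In the orthogonal case put $Q(a)=B(a,(1+t)^{-1}a)$. Its polar form is $B$, since $(1+t)^{-1}+(1+t^{-1})^{-1}=1$. Multiplication by $t$ preserves these forms.

Comparing degrees gives $B(1,t^i)=0$ for $|i|<k$, and $B(1,t^k)=1$. In the orthogonal case it also gives $Q(1)=\lambda(t^2g/(1+t))=0$. So (1) holds.

Finally, $a\in W^\perp$ if and only if $\lambda(t^jga)=0$ for $0\le j<k$. This says that $ga$ has a representative of degree less than $d+k$. Thus $a\mapsto ga$ identifies $W^\perp/W$ with
$$F[t]_{<d+k}\big/gF[t]_{<k}\cong F[t]/(g).$$
If $a=g^{-1}t^i$ with $0\le i<d$, then $ta\in W^\perp\cap(tW)^\perp=S^\perp$. Hence the reduction is multiplication by $t$ on $F[t]/(g)$. ∎

## 5. Pairs to be lifted

A *module* will mean a space with isometries $x,y$ satisfying $x^2=y^3=1$. Its *polynomial* is the characteristic polynomial of $xy$. We put $\theta=(1+x)y$.

**Proposition 5.** *Let $G,z$ be as in Theorem A, let $f$ be the characteristic polynomial of $z$, and let $d=n-2k$. There are $b\in F^*$ and a $d$-dimensional module $M$, with polynomial $g$, such that:*

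1. *$xy$ is cyclic of determinant $-1$, $g$ is coprime to $f$, and $b$ is not an eigenvalue of $\theta$.*
2. *In the orthogonal case, $b^3\ne8$, $t+1$ divides $g$, and $M$ has the type of $V$. Every cyclic isometry with characteristic polynomial $g$ of a space of this type is equivalent to $xy$, after rescaling the form on $M$.*
3. *If $G=\Omega^-_{2m}(q)$ with $m$ even, then $3+\mathrm{rk}(x-1)$ or $\mathrm{rk}(y-1)$ is congruent to $2$ modulo $4$.*

*Proof.* Let $\mu\in\mathbb F_{q^2}$ have order $q+1$. If $z$ has Singer type and $V_2\neq0$, take $\mu$ to be an eigenvalue of $z$ on $V_2$. In that case $g$ is coprime to $f$ as soon as $g(\mu)\ne0$, since the other irreducible factor of $f$ has degree greater than $d$. In all other cases every irreducible factor of $f$ has degree greater than $d$, so coprimality is automatic.

Put $b=-1$ if $p\ne3$, and $b=1$ if $p=3$. Then $b^3\neq8$. We first build orthogonal modules over $\mathbb F_q$ on which $xy$ is cyclic and $\theta-b$ is invertible.

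**The modules $E_2$ and $E_4$.** Let $E_2$ be a plane with $x$ a reflection and $y=1$. Its polynomial is $t^2-1$.

For $q$ odd, let $E_4$ be the orthogonal sum of a line, with $x=-1$ and $y=1$, and the standard space $\mathbb F_q^3$, with $x=1$ and $y$ a cyclic permutation of coordinates. For $q$ even, let $E_4$ be the orthogonal sum of $E_2$ and the plane with form $u^2+uv+v^2$, on which $x=1$ and $y$ has order 3. In both cases the polynomial is $(t^3-1)(t+1)$, and $\mathrm{rk}(y-1)=2$.

Both modules can be given either type, and both have $\mathrm{rk}(x-1)=1$. As $x$ and $y$ commute, each nonzero eigenvalue of $\theta$ has cube 8. The element $\mu$ is a root of the polynomial only for $E_4$ with $q=2$.

**The module $N$.** Take the orthogonal sum of three copies of $\mathbb F_{q^2}$ with the norm form, and set
$$x(a_1,a_2,a_3)=(-\mu a_1^q,\ a_2^q,\ -a_3),\qquad y(a_1,a_2,a_3)=(a_3,a_1,a_2).$$
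Then $(xy)^3(a,0,0)=(\mu a,0,0)$. So $xy$ is cyclic with polynomial $(t^3-\mu)(t^3-\mu^{-1})$. This is coprime to $t^6-1$, and has $\mu$ as a root only if $q=3$. Since $1+x$ kills the third summand, $\theta^3=0$. Also $\mathrm{rk}(y-1)=4$.

**The modules $D_j$.** Put $D_0=0$. For $j\ge1$ let $K=\mathbb F_{q^j}$, and choose $s\in K^*$ with $\mathbb F_q(s^2)=K$.

By Macbeath [Ma, Theorem 1], every triple in $K^3$ equals $(\mathrm{tr}X,\mathrm{tr}Y,\mathrm{tr}XY)$ for some $X,Y\in\mathrm{SL}_2(K)$. Choose $X,Y$ for the triple $(0,-1,s)$. Then $T=XY$ is not scalar, since $\mathrm{tr}Y\ne0=\mathrm{tr}X$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Let $D_j=\mathrm{Mat}_2(K)$, of dimension $4j$ over $\mathbb F_q$, with
$$Q=\mathrm{Tr}_{K/\mathbb F_q}\circ\det,\qquad x(a)=XaJ,\qquad y(a)=Ya .$$
Here $\mathrm{rk}(x-1)=2j$, and $\mathrm{rk}(y-1)$ is a multiple of $2j$.

For $h=xy$, the map $h^2$ is left multiplication by $-T^2=1-sT$, and
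$$(h-h^{-1})^2=-s^2.\tag{6}$$
So $\mathbb F_q[h]$ contains $K$, left multiplication by $T$, and right multiplication by $J$. It therefore has dimension $4j$, and $h$ is cyclic.

If $\iota^2=-1$, the matrix $(1+\iota X)Y$ has determinant 0 and trace $-1+\iota s$. Triangularizing $J$ shows that the nonzero eigenvalues of $\theta$ are conjugates of $-1\pm\iota s$. Thus $b$ is an eigenvalue only if $s^2=-(b+1)^2$. This forces $p=3$, $j=1$ and $s^2=-1$.

We now choose $s$, using (6).

- *Case $j=1$.* The map $h$ has no eigenvalue $\pm1$. For $q\le3$ take $s=1$. For $q\ge4$ choose $s$ with $s^2\ne-(\mu-\mu^{-1})^2$, and also $s^2\ne-1$ if $p=3$; then $\mu$ is not an eigenvalue.
- *Case $j\ge2$.* No eigenvalue $\zeta$ of $h$ has $\zeta+\zeta^{-1}\in\mathbb F_q$. So neither $\mu$ nor a root of $t^6-1$ is an eigenvalue.

For $j\geq2$ we also make the polynomials of $D_j$ and $N$ coprime. It suffices that $-s^2$ avoid the Galois-stable set $\Sigma=\{(\zeta-\zeta^{-1})^2:\zeta^3=\mu\}$, which has at most three elements.

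The number of available values of $s^2$ is at least $j$ in general, and at least 6 for $j=3$. For $j=2$ it is $q^2-q$ or $(q-1)^2/2$, according as $q$ is even or odd. This leaves only $j=2$ with $q=2$ or $3$. There the elements of $\Sigma$ have degree 3 or 1 over $\mathbb F_q$ respectively, so any choice works.

**Three permutation modules.** Consider the following permutations of degree $c$. In each row $xy$ is a $c$-cycle. The last column is the characteristic polynomial of $\theta$ on $(1+x)\mathbb F_q^c$, which contains the image of $\theta$.

| $c$ | $q$ | $x$ | $y$ | polynomial of $\theta$ |
|---|---|---|---|---|
| 5 | 3 | $(1,2)(3,4)$ | $(1,3,5)$ | $(t-2)(t^2+1)$ |
| 8 | 2 | $(1,7)(2,8)(3,4)$ | $(1,2,3)(4,5,6)$ | $t^3+t+1$ |
| 11 | 2 | $(1,10)(2,11)(3,4)(5,7)$ | $(1,2,3)(4,5,6)(7,8,9)$ | $t(t^3+t+1)$ |

To check this, let $v_i$ be the sum of the two basis vectors in the $i$-th transposition of $x$. In the first row, let $v_3$ be the fifth basis vector. Then $\theta$ sends $v_1,v_2,\dots$ to the following vectors:

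- for $c=5$: $\ v_1+v_2,\ v_2+2v_3,\ v_1$;
- for $c=8$: $\ v_1+v_2,\ v_2+v_3,\ v_1$;
- for $c=11$: $\ v_1+v_2,\ v_2+v_3,\ v_1+v_4,\ 0$.

In no row is $b=1$ an eigenvalue.

Let $P_5$ and $P_{11}$ be the sum-zero submodules. Let $P_8$ be the sum-zero submodule modulo the all-one vector. We use the standard form for $q=3$, and half the weight modulo 2 for $q=2$. On each module $xy$ is cyclic. Its polynomial is $(t^c-1)/(t-1)$ for $c=5,11$, and $(t+1)^6$ for $c=8$. The space $P_8$ has plus type and affords the isomorphism $S_8\cong\mathrm O_6^+(2)$.

**The orthogonal case.** Here $d=2m-6$. Choose $M$ from the table, with the type of $E_2$ or $E_4$ chosen so that $M$ has the required type.

| type | conditions | $M$ |
|---|---|---|
| $-$ | $m\equiv2\pmod4$ | $E_2\perp D_{(m-4)/2}$ |
| $-$ | $m\equiv0\pmod4$ | $E_4\perp N\perp D_{(m-8)/2}$ |
| $-$ | $m$ odd, $m\ne7$ | $E_4\perp D_{(m-5)/2}$ |
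| $-$ | $m=7$ | $E_2\perp N$ |
| $+$ | $m$ even, with $q\ge4$ if $m=6$ | $E_2\perp D_{(m-4)/2}$ |
| $+$ | $m$ odd, $m\ne7$, $q>2$ | $E_4\perp D_{(m-5)/2}$ |
| $+$ | $m=7$, $q\ne3$; or $m\ge11$ odd, $q=2$ | $E_2\perp N\perp D_{(m-7)/2}$ |
| $+$ | $q=3$; $m=6,\ 7$ respectively | $E_2\perp P_5$, $\ E_4\perp P_5$ |
| $+$ | $q=2$; $m=5,\ 6,\ 9$ respectively | $E_4$, $\ P_8$, $\ E_2\perp P_{11}$ |

In each module the summands have pairwise coprime polynomials, so $xy$ is cyclic. In plus type $g(\mu)\ne0$, except when $(m,q)=(5,2)$, where this is not needed. This proves assertion 1.

In the first row $3+\mathrm{rk}(x-1)=m$. In the second row $\mathrm{rk}(y-1)\equiv2+4\pmod4$. This proves assertion 3.

For assertion 2, only the equivalence needs proof. If $M=P_8$, both isometries have order 8, and $S_8$ has a single class of such elements. Otherwise split off the generalized $\pm1$-eigenspaces. The complementary parts are equivalent by (W), whatever the scaling.

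If $q$ is even, what remains is a reflection on each of two planes of the same type. These are equivalent, since $\mathrm O_2^\pm(q)$ is dihedral of twice odd order.

If $q$ is odd, rescale $M$ so that the two $(-1)$-eigenlines are isometric. This does not change the type of $M$. The generalized 1-eigenspaces then have equal discriminants, and (W) applies.

**The unitary case.** Here $d=n-12\ge1$. Extending scalars to $\mathbb F_{q^2}$, and extending the polar form sesquilinearly, turns an orthogonal module into a unitary one.

For $d=2$ use $E_2$. For even $d\ge4$ use the plus-type module of dimension $d$ in the table, unless $(d,q)=(4,2)$.

If $(d,q)=(4,2)$, use the sum-zero submodule of $\mathbb F_4^5$ with the standard Hermitian form and the permutations of degree 5 above. The first calculation of $\theta$ holds over $\mathbb Z$, so here its eigenvalues lie in $\{0,1\}$. We therefore take $b\in\mathbb F_4\setminus\mathbb F_2$. The polynomial $(t^5-1)/(t-1)$ does not vanish at $\mu$.

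For $d$ odd, start with the minus-type module of dimension $d+1$, or with $E_2$ if $d=1$. Replace its summand $E_2$ or $E_4$ by the standard Hermitian space $F$ or $F^3$ respectively, with $x=-1$ and $y$ permuting the coordinates cyclically. The new summand has $\theta=0$ and polynomial $t+1$ or $t^3+1$. This is coprime to the polynomials of the other summands, so assertion 1 holds. ∎

## 6. Proof of Theorem A

Take $b,M,g$ from Proposition 5 and apply Lemma 4. By (W) we may identify $(V,z)$ with $(R,t)$. By (W) in the unitary case, and Proposition 5(2) in the orthogonal case, the reduction $z_0$ is equivalent to $xy$ on $M$, after rescaling if necessary. So (H) holds.

Proposition 3 now gives isometries $x,y$ of orders 2 and 3 with $xy=z$. Their images modulo the normal subgroup $G$ of the isometry group are mutually inverse and have coprime orders. Hence $H=\langle x,y\rangle\le G$.

Let $C=\mathrm{End}_H(V)$. As $C$ centralizes $z$, it is a subalgebra of $R$. It is stable under $*$, which is the adjoint map. For $\tau\in C$ the form $\phi_\tau(a,a')=B(a,\tau a')$ is $H$-invariant.

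**Step 1. If $\phi_\tau$ vanishes on $W$, then $\tau\in F$.**

We have $\tau W\subseteq W^\perp$. Hence also $\tau zW\subseteq(zW)^\perp$, and so $\tau W'\subseteq S^\perp$. Lemma 2(a) applies to the induced map $W\to V_0$ and gives $\tau W\subseteq W=F[t]_{<k}$. Thus $\tau=\tau\cdot1$ has degree less than $k$, and $\tau t^{k-1}\in W$. As $2k-2<n$, this forces $\tau$ to be constant.

**Step 2. In the unitary case, $C=F$ and $H$ is irreducible.**

The algebra $C$ is spanned over $F$ by elements with $\tau^*=\tau$. For these, $\phi_\tau$ is Hermitian, so it vanishes on $W$ by Lemma 2(b). Hence $C=F$ by Step 1.

Every $z$-invariant subspace is nondegenerate. The orthogonal projection onto an $H$-invariant subspace therefore lies in $C$, so $H$ is irreducible.

**Step 3. In the orthogonal case, $H$ is irreducible.**

In minus type, $z$ is irreducible.

For $\Omega_{10}^+(2)$, the proper nonzero $z$-invariant subspaces are two totally singular 5-spaces. Suppose $y$ stabilizes one of them, $L$. Then $V\cong L\oplus L^*$ as a $\langle y\rangle$-module. The rank of $y-1$ on $L$ is even, so $4$ divides $\mathrm{rk}(y-1)$. But $\mathrm{rk}(y-1)=6$ by (3).

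In the other plus-type cases, a reducible $H$ stabilizes both $V_1$ and $V_2$. The elements $y$ and $z$ then act in the rotation subgroup of the dihedral group $\mathrm O(V_2)$. So $x$ and $y$ commute on $V_2$, and each nonzero eigenvalue of $(1+x)y$ on $V_2$ has cube 8.

However, $e_1=zw$ generates $V$ under $z$, so its projection to $V_2$ is nonzero. By (2) this projection is an eigenvector of $(1+x)y$ with eigenvalue $b$. This contradicts $b^3\ne8$.

**Step 4. In the orthogonal case, $C=F$.**

By Step 3, $C$ is a field. We first show that $*$ is trivial on $C$.

Suppose $q$ is odd and $\tau^*=-\tau$. Then $\phi_\tau$ is alternating, and $x$-invariance gives $\phi_\tau(e_1,e_2)=0$. By $y$-invariance $\phi_\tau$ vanishes on $W$. So $\tau\in F$ by Step 1, whence $\tau=0$.

Suppose $q$ is even and $*$ is nontrivial on $C$. Choose $\tau\in C$ with $\tau+\tau^*=1$. For all $v$,
$$B(v,xv)=B(\tau v,xv)+B(v,x\tau v)=2B(\tau v,xv)=0.$$
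This contradicts $B(e_3,e_4)\ne0$.

Thus every $\phi_\tau$ is symmetric. By $y$-invariance its restriction to $W$ is determined by $\phi_\tau(e_1,e_1)$ and $\phi_\tau(e_1,e_2)$. By $x$-invariance,
$$b\,\phi_\tau(e_1,e_1)=2\,\phi_\tau(e_1,e_2).$$
So these restrictions span a space of dimension at most 1, and Step 1 gives $[C:F]\le2$.

For $\Omega_{10}^+(2)$, the field $C$ embeds in $\mathbb F_{32}$, so $C=F$. In the other plus-type cases it embeds in the $*$-fixed subfield of $F[z|_{V_2}]$, which is $F$.

It remains to exclude $C=\mathbb F_{q^2}$ in minus type. Here $R=\mathbb F_{q^{2m}}$ and $C\subseteq\mathbb F_{q^m}$, so $m$ is even. By its definition, $Q(a)=\mathrm{Tr}_{\mathbb F_{q^m}/F}(\gamma aa^*)$ for some nonzero $\gamma\in\mathbb F_{q^m}$. Put
$$Q'(a)=\mathrm{Tr}_{\mathbb F_{q^m}/C}(\gamma aa^*).$$
This is a nondegenerate quadratic form over $C$, and $Q=\mathrm{Tr}_{C/F}\circ Q'$.

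For $h\in H$ and $\tau\in C$ we have $\mathrm{Tr}_{C/F}\big(\tau^2(Q'(ha)-Q'(a))\big)=0$. The squares span $C$, so $H$ preserves $Q'$.

The Dickson invariant $h\mapsto\mathrm{rk}_C(h-1)\bmod2$ is a homomorphism on $\mathrm O(Q')$ [Ta, Ch. 11]. It vanishes on $y$, which has odd order. It vanishes on $z$, which is a square in the group $\{a\in R:aa^*=1\}\le\mathrm O(Q')$. Hence it also vanishes on $x$. So the $F$-ranks of $x-1$ and $y-1$ are both divisible by 4. This contradicts (3) and Proposition 5(3).

**Step 5. $H=G$.**

For $\Omega_{10}^+(2)$ this follows from Step 3, since all its maximal subgroups are reducible. In the other cases suppose $H\ne G$. By Lemma 1 and irreducibility, $H$ normalizes a field $K$ with $F\subsetneq K\subset\mathrm{End}_F(V)$.

With $e$ as in the proof of Lemma 1, let $r$ be a primitive prime divisor of $q^e-1$, which exists by Zsigmondy's theorem. Let $u$ be a power of $z$ of order $r$. The prime $r$ is odd and at least $e+1$, so it does not divide $n$. Since $[K:F]$ divides $n$, the element $u$ centralizes $K$.

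Therefore $K$ stabilizes $[V,u]=V_1$ and acts faithfully there. As $u$ is irreducible on $V_1$, its centralizer in $\mathrm{End}_F(V_1)$ is a field containing both $K|_{V_1}$ and $z|_{V_1}$. Hence $z$ centralizes $K$.

Now $x$ and $y$ induce mutually inverse automorphisms of $K$ of coprime orders, so both centralize $K$. Thus $K\subseteq C=F$, a contradiction. ∎

**Proof of Corollary B.** By Theorem A, $\mathrm P\Omega^\pm_{2m}(q)$ is $(2,3)$-generated for all $m\ge5$ and all $q$. By the classification of finite simple groups, every other case is covered by the results cited in §1; the classical exceptions are collected in [PT4, §1]. The list takes the stated form because $\mathrm{PSL}_2(9)\cong A_6$, $\mathrm{PSL}_4(2)\cong A_8$ and $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$. ∎
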